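\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=\alph*)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\ra}{\rightarrow}
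\newcommand{\dCM}{d_{\operatorname{CM}}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}
\title{CM points and sporadic points on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Shimura curve of genus $g$, of any congruence level, attached to a quaternion algebra over any totally real field. We show that $X$ has a CM point of degree at most $C(g+1)^{1-c}$ over its field of constants, where $c,C>0$ are absolute and effective: in particular, they do not depend on the degree of the totally real field. It follows that every Shimura curve of sufficiently large genus has a sporadic CM point, all of whose lifts to higher level are again sporadic. This extends theorems of Clark--Genao--Pollack--Saia \cite{CGPS22} and Saia \cite{Saia24} on the standard families of modular and Shimura curves over $\Q$. To prove these results we show that an Eichler order of squarefree level contains a CM order of small discriminant, uniformly in the ground field.
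\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
A closed point $x$ on a curve $X$ over a number field is \textbf{sporadic} if $X$ has only finitely many closed points of degree at most that of $x$. Such points belong to no infinite family of points of their degree, and there is no general method for producing them.

On modular curves the main source of sporadic points is complex multiplication. Clark--Cook--Stankewicz \cite{CCS13} found sporadic CM points on $X_1(N)$ for all large primes $N$. Bourdon--Clark \cite{BC20a}, \cite{BC20b} computed least degrees of CM points by analyzing orbits of Cartan subgroups, and Clark--Genao--Pollack--Saia \cite{CGPS22} went on to show that all but finitely many of the curves $X_0(N)$, $X_1(N)$ and $X_1(M,N)$ have sporadic CM points. Saia \cite{Saia24} proved the same for the Shimura curves $X_0^D(N)$ and $X_1^D(N)$ over $\Q$, and Padurariu--Saia \cite{PS24} shortened the list of possible exceptions.

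Each of these results concerns an explicit family attached to quaternion algebras over $\Q$. By contrast, the finiteness theorems for curves of bounded genus \cite{LMR06} and bounded gonality \cite{Qiu23} hold for Shimura curves over all totally real fields at once. In this paper we show that the existence of sporadic CM points holds in the same generality.
\\ \\
Let $F$ be a totally real field of degree $n$ and discriminant $d_F$, and let $B_{/F}$ be a quaternion algebra of discriminant $\DD$ that is split at exactly one real place. We allow $B = M_2(\Q)$. A \textbf{level group} is an open subgroup $U$ of the finite idele group $\widehat{B}^{\times}$ that contains $F^{\times}$ and has compact image in $\widehat{B}^{\times}/\widehat{F}^{\times}$. It determines a \textbf{Shimura curve} $X_U$ over $F$. This class contains the modular curve attached to any open subgroup of $\GL_2(\widehat{\Z})$, and it is closed under Atkin--Lehner quotients.

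Let $F_U$ be the field of constants of $X_U$, and let $g(X_U)$ and $\gon(X_U)$ be the genus and the gonality of a component of $X_U(\C)$. We write $\dCM(X_U)$ for the least degree over $F_U$ of a closed CM point. Here is our main result.

\begin{thm}
\label{MAINTHM}
There are absolute, effectively computable constants $c, C > 0$ such that for every Shimura curve $X_U$ we have
\[ \dCM(X_U) \leq C \gon(X_U)^{1-c} \leq C \, (g(X_U)+1)^{1-c}. \]
\end{thm}
\noindent
We do not determine the best value of $c$. It is at most $\frac{1}{2}$: see Example \ref{LASTEXAMPLE}.

As in \cite{CGPS22} and \cite[\S 10]{DHNS26}, a point $x \in X_U$ is \textbf{super-sporadic} if for every level group $U' \subset U$, every point of $X_{U'}$ lying over $x$ is sporadic.

\begin{thm}
\label{SPORADICTHM}
There is an absolute, effectively computable constant $g_0$ such that every Shimura curve of genus at least $g_0$ has a super-sporadic CM point.
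\end{thm}
\noindent
The components of Shimura curves of genus less than $g_0$ have bounded area, by (\ref{GONEQ}) below, so by \cite{Borel81} they fall into finitely many isomorphism classes over $\C$.

The proofs have two parts. In the first we let the field and the algebra vary. Every level group normalizes $\widehat{\OO}$ for some Eichler order $\OO$ of squarefree level (\S 2.3). We write $|\fa|$ for the norm of an ideal $\fa$. Throughout, the constants implied by $\ll$ and $O$ are absolute and effective unless a subscript is shown.

\begin{thm}
\label{BASETHM}
If $U$ normalizes $\widehat{\OO}$ for an Eichler order $\OO$ of squarefree level $\NN$, then
\[ \dCM(X_U) \ll (d_F |\DD \NN|)^{-1/25} \gon(X_U). \]
\end{thm}
\noindent
The difficulty here is that $n$ is unbounded. There are infinite towers of totally real fields in which $d_F$ grows only exponentially in $n$, so we cannot afford to lose an unspecified factor of the form $C^n$. We need a CM extension of $F$ that embeds in $B$ and whose discriminant is controlled with a good exponential constant. This is supplied by the following result.

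\begin{thm}
\label{SMALLORDERTHM}
Let $\OO \subset B$ be an Eichler order of squarefree level $\NN$. There is a totally imaginary quadratic extension $K \subset B$ of $F$ such that the relative discriminant $\Delta_R$ of the order $R = K \cap \OO$ satisfies
\[ |\Delta_R| \ll d_F |\DD \NN|. \]
\end{thm}
\noindent
Minkowski's theorem gives small quadratic suborders of $\OO$, but it cannot force them to be imaginary at the real place where $B$ splits. We use instead the Schwartz function of Kudla--Millson \cite{KM86}, whose average over the curve detects only CM vectors. Poisson summation and a positivity argument, of the kind used by Banaszczyk \cite{Banaszczyk93} for Euclidean lattices, then give a short CM vector either in a lattice attached to $\OO$ or in its dual. The resulting bound is strong enough that the discriminant bounds of Odlyzko and Poitou \cite{Poitou77} absorb the remaining exponential factors, much as discriminant bounds do in the volume estimates of \cite{Borel81} and \cite{CF86}.

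In the second part, carried out in \S 5, we let the level vary. As in \cite{BC20a} and \cite[\S 4]{BC20b}, we bound the degree of a CM point by the size of an orbit of a torus and study this orbit prime by prime. Since $U$ is arbitrary we cannot list the orbits. We show instead that if no torus has a small orbit, then $U$ contains a subgroup of small index in the norm one group $\widehat{\OO}^1$.

\section{Background}

\subsection{Shimura curves}
Let $\Z_F$ be the ring of integers of $F$ and $\dd_F$ its different. For a prime $\pp$ of $\Z_F$, we always write $q$ for $|\pp|$ and $p$ for the residue characteristic. A subscript $\pp$ denotes completion, and a superscript $1$ denotes the elements of reduced norm one.

Let $\HH$ be the upper half plane and $\HH^{\pm} = \C \setminus \R$. For a level group $U$ we have
\[ X_U(\C) = B^{\times} \backslash (\HH^{\pm} \times \widehat{B}^{\times}) / U, \]
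with cusps added when $B = M_2(\Q)$. If $U = F^{\times}U_0$ with $U_0$ compact open, then $X_U$ is Shimura's canonical model \cite{Shimura67}, \cite[\S 1]{Carayol86}. A general $U$ has a normal subgroup of finite index of this form, and $X_U$ is the corresponding quotient. It is a smooth, projective, connected curve over $F$. Its $[F_U:F]$ geometric components are Galois conjugate, so they have the same genus and gonality. For $U' \subset U$, the map $X_{U'} \ra X_U$ is defined over $F$ and has degree $[U:U']$.

A \textbf{CM point} is a point $[z,b]$ with $z$ fixed by $K^{\times}$, where $K \subset B$ is a \textbf{CM extension}, i.e., a totally imaginary quadratic extension of $F$. By Shimura's reciprocity law this point is algebraic, and its conjugates over $K$ are the points $[z,ab]$ with $a \in \widehat{K}^{\times}$.

\subsection{Area and gonality}
Let $v(U)$ be $\frac{1}{2\pi}$ times the total hyperbolic area of $X_U(\C)$, and put
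\[ v_0(U) \coloneqq \frac{v(U)}{[F_U:F]}, \qquad \rho(U) \coloneqq \frac{\dCM(X_U)}{v_0(U)} = \min_{x \text{ CM}} \frac{[F(x):F]}{v(U)}. \]
We have
\begin{equation}
\label{GONEQ}
2g(X_U) - 2 \leq v_0(U) \leq \tfrac{64}{3} \gon(X_U) \leq \tfrac{64}{3} (g(X_U)+1).
\end{equation}
The outer inequalities come from Gauss--Bonnet and Riemann--Roch. The middle one is Abramovich's bound \cite[\S 1]{Abramovich96}: each component satisfies the Li--Yau inequality $\lambda_1 \cdot \operatorname{area} \leq 8\pi \gon$ \cite{LY82}, and $\lambda_1 \geq \frac{3}{16}$ by the Jacquet--Langlands correspondence and \cite{GJ78}. Part b) of the next lemma is the criterion of \cite[Lemma 6.2]{BELOV19} in our setting.

\begin{lemma}
\label{COVERLEMMA}
Let $U$ be a level group.
\begin{enumerate}
\item For every level group $U' \subset U$ we have $\rho(U') \leq \rho(U)$.
\item If $\rho(U) < \frac{3}{128}$, then a CM point of least degree on $X_U$ is super-sporadic.
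\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a CM point of least degree, and let $x' \in X_{U'}$ lie over $x$. Since $[F(x'):F(x)] \leq [U:U']$ and $v(U') = [U:U']v(U)$, we have $[F(x'):F] \leq \rho(U) v(U')$. This gives a).

In the situation of b), it follows from (\ref{GONEQ}) that $[F(x'):F_{U'}] < \frac{1}{2} \gon(X_{U'})$. By Frey's theorem \cite{Frey94}, a geometrically integral curve over a number field with infinitely many points of degree at most $d$ has geometric gonality at most $2d$. So $x'$ is sporadic.
\end{proof}

\subsection{Normalizers of Eichler orders}
Let $\overline{U}$ be the image of $U$ in $\widehat{B}^{\times}/\widehat{F}^{\times}$. For $\pp \nmid \DD$, the compact group $\overline{U}$ stabilizes a vertex or an edge of the tree of $\PGL_2(F_{\pp})$. Since $U$ is open, for almost all $\pp$ it stabilizes just one vertex, and this vertex comes from a fixed maximal order of $B$. It follows that $U$ normalizes $\widehat{\OO}$ for some Eichler order $\OO$ of squarefree level $\NN$ prime to $\DD$.

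Given such an $\OO$, we put $\MM \coloneqq \DD \NN$. Let $W \subset \widehat{B}^{\times}$ be the normalizer of $\widehat{\OO}$, let $M \coloneqq \overline{W} = \prod_{\pp} M_{\pp}$, and let $\mu$ be the Haar probability measure on $M$. The area of $\OO^1 \backslash \HH$ is $2\pi v^1$, where \cite[Ch. 39]{Voight21}
\[ v^1 \coloneqq \frac{4 \zeta_F(2) d_F^{3/2}}{(2\pi)^{2n}} \prod_{\pp \mid \DD} (q-1) \prod_{\pp \mid \NN} (q+1) \ll (d_F |\MM|)^2. \]
Let $h_F$ and $h_F^+$ be the class number and the narrow class number of $F$. The curve of level $F^{\times}\widehat{\OO}^{\times}$ has $h_F^+$ components. Each is uniformized by a group that contains the norm one group of an Eichler order of level $\NN$ with index $h_F^+/h_F$, modulo scalars. So $v(F^{\times}\widehat{\OO}^{\times}) = h_F v^1$. If $\MM$ has $\omega$ prime factors then $[W:F^{\times}\widehat{\OO}^{\times}] = 2^{\omega} h_F$, and thus
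\begin{equation}
\label{AREAEQ}
v(W) = \frac{4 \zeta_F(2) d_F^{3/2}}{(2\pi)^{2n}} \prod_{\pp \mid \DD} \frac{q-1}{2} \prod_{\pp \mid \NN} \frac{q+1}{2}.
\end{equation}

\subsection{Orbits of tori and class numbers}
Let $K \subset B$ be a CM extension and let $b \in \widehat{B}^{\times}$. To the pair $(K,b)$ we attach the $\Z_F$-order $R \coloneqq K \cap b\widehat{\OO}b^{-1}$, the image $T = \prod_{\pp} T_{\pp}$ of $b^{-1}\widehat{R}^{\times}b$ in $M$, and the index
\[ h(R) \coloneqq [\widehat{K}^{\times} : K^{\times} \widehat{F}^{\times} \widehat{R}^{\times}]. \]

\begin{lemma}
\label{ORBITLEMMA}
For every level group $U \subset W$ we have
\[ \rho(U) \leq \frac{2h(R)}{v(W)} \, \mu(T\overline{U}). \]
\end{lemma}
\begin{proof}
By Lemma \ref{COVERLEMMA}a) we may assume that $U \supset \widehat{F}^{\times}$. Let $z$ be fixed by $K^{\times}$. By the reciprocity law, the degree of $[z,b]$ over $F$ is at most
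\[ 2[\widehat{K}^{\times} : K^{\times}(\widehat{K}^{\times} \cap bUb^{-1})] \leq 2h(R)[T:T \cap \overline{U}]. \]
Now use $v(U) = [M:\overline{U}]v(W)$ and $\mu(T\overline{U}) = [T:T \cap \overline{U}]/[M:\overline{U}]$.
\end{proof}
\noindent
Let $\chi$ be the quadratic character of $K/F$, let $\Delta_K$ be the discriminant of $K/F$, and let $\ff$ be the conductor of $R$, so that $\Delta_R = \ff^2 \Delta_K$. Put
\[ \ell(R) \coloneqq L(1,\chi) \prod_{\pp \mid \ff} \left(1 - \frac{\chi(\pp)}{q}\right). \]

\begin{lemma}
\label{CLASSLEMMA}
With notation as above:
\begin{enumerate}
\item We have $h(R) \leq 32 n^2 (2\pi)^{-n} (d_F |\Delta_R|)^{1/2} \ell(R)$.
\item For $0 < \eta \leq 1$ we have $L(1,\chi) \leq (d_F|\Delta_K|)^{\eta/2} L(1+\eta,\chi)$.
\item We have $h(R) \ll d_F |\Delta_K|^{1/2} |\Delta_R|^{1/2} \prod_{\pp \mid \ff} (1 + q^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The map from the class group of $F$ to that of $K$ has kernel of order at most $2$ \cite[Thm. 10.3]{Washington97}, so
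\[ h(R) \leq \frac{2h_K}{h_F} [\widehat{\Z}_K^{\times} : \widehat{R}^{\times}] = \frac{2h_K}{h_F} |\ff| \prod_{\pp \mid \ff} \left(1 - \frac{\chi(\pp)}{q}\right). \]
Let $w$ be the number of roots of unity in $K$. Since $\varphi(w) \leq 2n$, we have $w \leq 8n^2$. The Hasse unit index is at most $2$, so the class number formula gives $h_K/h_F \leq 2w(2\pi)^{-n}(d_F|\Delta_K|)^{1/2}L(1,\chi)$. \\
b) The function
\[ \xi(s) \coloneqq (d_F|\Delta_K|)^{s/2} \left( \pi^{-\frac{s+1}{2}} \Gamma\left(\tfrac{s+1}{2}\right) \right)^n L(s,\chi) \]
is entire of order one and satisfies $\xi(s) = \xi(1-s)$. For real $s \geq 1$, its logarithmic derivative is the sum of the positive numbers $\operatorname{Re} \frac{1}{s - s_0}$ over its zeros $s_0$. So $\xi(1) \leq \xi(1+\eta)$, and $\pi^{-\eta/2}\Gamma(1+\frac{\eta}{2}) \leq 1$. \\
c) Combine a) with the case $\eta = 1$ of b), using $L(2,\chi) \leq \zeta(2)^n$.
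\end{proof}

\subsection{Discriminant bounds}
We need a form of Odlyzko's bound that takes account of the primes of small norm.

\begin{lemma}
\label{ODLYZKOLEMMA}
For all $Y \geq 1$ we have
\[ d_F \gg_Y 60^n \prod_{|\pp| \leq Y} q^{\frac{4q}{q^2-1}}. \]
\end{lemma}
\begin{proof}
Let $\gamma_0$ be Euler's constant and let $f(x) = e^{-\epsilon x^2}$ with $\epsilon > 0$. For totally real $F$, the unconditional inequality of \cite{Poitou77} reads
\begin{align*}
\log d_F \geq{} & n(1 + \gamma_0 + \log 4\pi) - n\int_0^{\infty} (1-f(x)) \left( \frac{1}{\sinh x} + \frac{1}{2\cosh^2 (x/2)} \right) dx \\
& - 4\int_0^{\infty} f(x)\,dx + 4\sum_{\pp} \sum_{k \geq 1} \frac{\log q}{1+q^k} f(k \log q).
\end{align*}
As $\epsilon \ra 0$, the first integral tends to $0$ and $f \ra 1$ pointwise. We have $4\pi e^{1+\gamma_0} > 60.8$ and
\[ \sum_{k \geq 1} \frac{1}{1+q^k} > \frac{q}{q+1} \sum_{k \geq 1} q^{-k} = \frac{q}{q^2-1}. \]
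So it suffices to discard the primes with $q > Y$ and to take $\epsilon$ small in terms of $Y$.
\end{proof}

\section{CM orders of small discriminant}
\noindent
In this section we prove Theorem \ref{SMALLORDERTHM}. It is enough to find in $\OO$ some $\Z_F$-order of a CM extension $K$ that satisfies the bound, since its discriminant is a multiple of that of $K \cap \OO$. An Eichler order of level $N$ in $M_2(\Q)$ contains a square root of $-N$, so we may assume that $B$ is a division algebra.

\subsection{A ternary lattice}
Let $B^0$ be the space of elements of $B$ of reduced trace $0$. For $x,x' \in B$ put
\[ Q(x) \coloneqq \nrd(x), \qquad \langle x,x' \rangle \coloneqq \tfrac{1}{2}\trd(x\overline{x'}). \]
Dual lattices and covolumes are taken with respect to $\Tr_{F/\Q} \langle x,x' \rangle$. We say that $x \in B^0$ is a \textbf{CM vector} if $Q(x)$ is totally positive. As $x^2 = -Q(x)$, this holds iff $F(x)$ is a CM extension. Put
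\[ \Lambda \coloneqq \{ u - \overline{u} \mid u \in \OO \} \subset B^0. \]

\begin{lemma}
\label{LATTICELEMMA}
Let $\Lambda^*$ be the dual lattice of $\Lambda$.
\begin{enumerate}
\item The covolume of $\Lambda$ is $V \coloneqq 2^n d_F^{3/2} |\MM|$.
\item If $0 \neq x \in \Lambda$, then $\OO$ contains an order of $F(x)$ of discriminant $Q(x)\Z_F$.
\item If $0 \neq x \in \Lambda^*$, then $\OO$ contains an order of $F(x)$ of discriminant $4Q(x)\MM^2\dd_F^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The form $\trd(x\overline{x'})$ on $\OO$ has discriminant $\MM^2$, so $\OO$ has covolume $4^{-n}d_F^2|\MM|$. The lattice $\OO \cap F = \Z_F$ has covolume $d_F^{1/2}$. Thus the orthogonal projection $\frac{1}{2}\Lambda$ of $\OO$ to $B^0$, which has rank $3n$, has covolume $4^{-n}d_F^{3/2}|\MM|$. \\
b) If $x = u - \overline{u}$, take $\Z_F[u]$. \\
c) For $x \in B^0$ we have $\langle x, u - \overline{u} \rangle = -\trd(xu)$. So $\dd_F \Lambda^*$ lies in the codifferent $\OO^{\sharp}$ of $\OO$ over $\Z_F$. Locally, $\OO^{\sharp}$ equals $\OO$ at $\pp \nmid \MM$, and at $\pp \mid \MM$ it is the inverse of the Jacobson radical, whose square is $\pp\OO_{\pp}$. Hence $\MM\OO^{\sharp} \subset \OO$, and we may take $\Z_F + \MM\dd_F x$.
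\end{proof}

\subsection{A summation formula}
Let $G$ be a torsion-free subgroup of finite index in $\OO^1$, acting on $B^0$ by conjugation. The surface $G \backslash \HH$ is compact. Let $\kappa$ be $2\pi$ divided by its area. For a $G$-stable lattice $\Lambda' \subset B^0$ and $y > 0$, put
\[ S_{\Lambda'}(y) \coloneqq \kappa \sum_x e^{-\pi y \Tr Q(x)}, \]
where $x$ runs over the $G$-orbits of CM vectors in $\Lambda'$ and $\Tr = \Tr_{F/\Q}$. The following identity is an instance of the theory of Kudla--Millson \cite{KM86}. Since the signs matter, we give a direct proof.

\begin{prop}
\label{POISSONPROP}
The series $S_{\Lambda}(y)$ and $S_{\Lambda^*}(y)$ converge for all $y > 0$. With $k \coloneqq \frac{3n}{2}$, we have
\begin{equation}
\label{POISSONEQ}
V y^k S_{\Lambda}(y) + S_{\Lambda^*}(1/y) = 1 + Vy^k.
\end{equation}
\end{prop}
\begin{proof}
Step 1: Write $x = (x_1,\ldots,x_n) \in B^0 \otimes_{\Q} \R$, with $B$ split at the first real place. Then $Q$ has signature $(1,2)$ on the first factor and is positive definite on the others. We identify $\HH$ with one sheet of the hyperboloid $Q(z) = 1$ in the first factor. For $z \in \HH$ put
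\[ \|x\|_z^2 \coloneqq 2\langle x_1,z \rangle^2 - Q(x_1) + \sum_{i \geq 2} Q(x_i), \qquad \phi_z(x) \coloneqq \left(4\pi \langle x_1,z \rangle^2 - 1\right) e^{-\pi\|x\|_z^2}. \]
In orthonormal coordinates for $\|\cdot\|_z$ whose first member is $t = \langle x_1,z \rangle$, the function $\phi_z$ is the product of the Hermite function $(4\pi t^2 - 1)e^{-\pi t^2}$ with standard Gaussians. So its Fourier transform is $-\phi_z$, and Poisson summation gives
\begin{equation}
\label{RAWPOISSONEQ}
Vy^k \sum_{x \in \Lambda} \phi_z(\sqrt{y}\,x) = -\sum_{x \in \Lambda^*} \phi_z(x/\sqrt{y}).
\end{equation}
Step 2: The function $z \mapsto \sum_{x \in \Lambda'} \phi_z(\sqrt{y}\,x)$ is $G$-invariant. We claim that its mean value on $G \backslash \HH$ is $S_{\Lambda'}(y) - 1$. Together with (\ref{RAWPOISSONEQ}), this proves the result.

The series converges absolutely and uniformly on compact subsets of $\HH$, so we may unfold the integral. The zero vector contributes $-1$ to the mean. The orbit of $x \neq 0$, with stabilizer $G_x$, contributes
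\[ \frac{\kappa}{2\pi} \int_{G_x \backslash \HH} \phi_z(\sqrt{y}\,x)\,dz. \]
Since $B$ is a division algebra we have $Q(x) \neq 0$, so there are two cases. \\
$\bullet$ Suppose $yQ(x_1) = -a^2 < 0$. Then $G_x$ acts by translations along the geodesic $\langle x_1,z \rangle = 0$, and it is nontrivial by absolute convergence. Let $s$ be the hyperbolic sine of the signed distance from $z$ to this geodesic. The area element is $ds$ times arclength along the geodesic, and $y\langle x_1,z \rangle^2 = a^2s^2$. So the integral is a multiple of
\[ \int_{-\infty}^{\infty} (4\pi a^2s^2 - 1)e^{-2\pi a^2s^2}\,ds = \left[ -se^{-2\pi a^2s^2} \right]_{-\infty}^{\infty} = 0. \]
$\bullet$ Suppose $yQ(x_1) = a^2 > 0$, so $x$ is a CM vector. Then $G_x$ fixes the point of $\HH$ on the line $\R x_1$, hence is trivial. Let $s$ be the hyperbolic cosine of the distance from $z$ to this point. Again $y\langle x_1,z \rangle^2 = a^2s^2$, and in polar coordinates the integral is
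\[ 2\pi e^{2\pi a^2 - \pi y\Tr Q(x)} \int_1^{\infty} (4\pi a^2s^2 - 1)e^{-2\pi a^2s^2}\,ds = 2\pi e^{-\pi y\Tr Q(x)}. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{SMALLORDERTHM}}
We apply the operator $(y\frac{d}{dy})^2 - 12$ to (\ref{POISSONEQ}). The series converge for all $y > 0$, so they may be differentiated term by term. Put $\alpha_x \coloneqq \pi y\Tr Q(x)$ and $\beta_x \coloneqq \pi y^{-1}\Tr Q(x)$. We get
\begin{equation}
\label{DERIVEQ}
\kappa Vy^k \sum_{x \in \Lambda} \left((k-\alpha_x)^2 - \alpha_x - 12\right)e^{-\alpha_x} + \kappa \sum_{x \in \Lambda^*} (\beta_x^2 - \beta_x - 12)e^{-\beta_x} = (k^2-12)Vy^k - 12,
\end{equation}
where the sums run over orbits of CM vectors. Now take $y = \frac{4}{5}(V|\MM|^{1/2})^{-1/k}$, so that
\[ Vy^k \leq \left(\tfrac{4}{5}\right)^k, \qquad y^{-n} = \left(\tfrac{5}{4} \cdot 2^{2/3}\right)^n d_F|\MM|. \]
Since $k^2(\frac{4}{5})^k < 11$ for all $k > 0$, the right hand side of (\ref{DERIVEQ}) is negative. So some term on the left hand side is negative. We will use the inequality $N_{F/\Q}Q(x) \leq (\frac{1}{n}\Tr Q(x))^n$, valid for every CM vector. \\
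Case 1: Suppose the negative term comes from $x \in \Lambda$. Then $\alpha_x < k + \sqrt{k} + 4$, so
\[ N_{F/\Q}Q(x) \leq \left(\frac{\alpha_x}{\pi ny}\right)^n \leq e^{O(\sqrt{n})} \left(\frac{15 \cdot 2^{2/3}}{8\pi}\right)^n d_F|\MM| \ll d_F|\MM|, \]
because $\frac{15 \cdot 2^{2/3}}{8\pi} < 0.95$. We conclude by Lemma \ref{LATTICELEMMA}b). \\
Case 2: Suppose it comes from $x \in \Lambda^*$. Then $\beta_x < 4$, so the order of Lemma \ref{LATTICELEMMA}c) has discriminant of norm at most
\[ 4^n d_F^2|\MM|^2 \left(\frac{4y}{\pi n}\right)^n \leq \left(\frac{16}{\pi n}\right)^n d_F|\MM| \ll d_F|\MM|. \]
This completes the proof.

\section{Degrees of CM points: varying the field and the algebra}

\subsection{Statement of the theorem}
In view of (\ref{GONEQ}), Theorem \ref{BASETHM} follows from the next result.

\begin{thm}
\label{RHOBASETHM}
If $U$ normalizes $\widehat{\OO}$ for an Eichler order $\OO$ of squarefree level $\NN$, then
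\[ \rho(U) \ll (d_F|\DD\NN|)^{-1/25}. \]
\end{thm}

\subsection{Proof of Theorem \ref{RHOBASETHM}}
Let $K$ and $R$ be as in Theorem \ref{SMALLORDERTHM}. Lemma \ref{ORBITLEMMA} with $b = 1$, Lemma \ref{CLASSLEMMA}a) and (\ref{AREAEQ}) give
\begin{equation}
\label{RHOEQ1}
\rho(U) \ll \frac{n^2(2\pi)^n}{d_F^{1/2}} \cdot \frac{\ell(R)}{\zeta_F(2)} \prod_{\pp \mid \DD} \frac{2q^{1/2}}{q-1} \prod_{\pp \mid \NN} \frac{2q^{1/2}}{q+1}.
\end{equation}
Step 1: We bound $\ell(R)$. Put $\eta \coloneqq 0.001$. Fix an absolute constant $Y \geq 7$ such that $2\sum_{j > Y} j^{-1-\eta} \leq \eta$ and $1 + j^{-1} \leq j^{\eta}$ for all $j > Y$. By Lemma \ref{CLASSLEMMA}b),
\[ \ell(R) \leq (d_F|\Delta_K|)^{\eta/2} \prod_{\pp} \left(1 - \frac{\chi(\pp)}{q^{1+\eta}}\right)^{-1} \prod_{\pp \mid \ff} \left(1 - \frac{\chi(\pp)}{q}\right). \]
There are at most $n$ primes of any given norm, so the primes with $q > Y$ contribute at most $e^{\eta n}|\ff|^{\eta}$ to the two products. A prime with $q \leq Y$ contributes at most $(1-q^{-1})^{-1}$ in total. If $\pp \mid \DD$ it contributes at most $1$: indeed $\chi(\pp) \neq 1$ since $K \subset B$, and $\pp \nmid \ff$ since $\OO_{\pp}$ contains every integral element of $B_{\pp}$. As $|\Delta_R| \ll d_F|\MM|$, we get
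\begin{equation}
\label{RHOEQ2}
\ell(R) \ll (d_F|\MM|)^{\eta} e^{\eta n} \prod_{|\pp| \leq Y, \ \pp \nmid \DD} (1-q^{-1})^{-1}.
\end{equation}
Step 2: We have $\zeta_F(2)^{-1} \leq \prod_{|\pp| \leq Y}(1-q^{-2})$ and $\frac{1}{25} + \eta < 0.05$. Also $2q^{0.55} \leq q-1$ for $q \geq 7$. So (\ref{RHOEQ1}) and (\ref{RHOEQ2}) yield
\begin{equation}
\label{RHOEQ3}
(d_F|\MM|)^{1/25}\rho(U) \ll n^2(2\pi e^{\eta})^n d_F^{-0.45} \prod_{|\pp| \leq Y} c_{\pp}, \qquad
c_{\pp} \coloneqq \begin{cases} 1 + q^{-1} & \pp \nmid \MM \\ 2q^{-0.45} & \pp \mid \NN \\ 2(1+q^{-1})q^{-0.45} & \pp \mid \DD. \end{cases}
\end{equation}
Step 3: We claim that $c_{\pp} \leq q^{1.8q/(q^2-1)}$ for all $\pp$. If $\pp \nmid \MM$, this follows from $1 + q^{-1} \leq e^{1/q} \leq q^{1.8/q}$. If $\pp \mid \MM$, then $c_{\pp} \leq 2(1+q^{-1})q^{-0.45}$. This is less than $1$ for $q \geq 7$, and in the remaining cases we have:
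\[ \begin{array}{c|cccc} q & 2 & 3 & 4 & 5 \\ \hline
2(1+q^{-1})q^{-0.45} & < 2.2 & < 1.7 & < 1.4 & < 1.2 \\
q^{1.8q/(q^2-1)} & > 2.29 & > 2 & > 1.9 & > 1.8 \end{array} \]
The claim and Lemma \ref{ODLYZKOLEMMA} give $d_F^{0.45} \gg 60^{0.45n} \prod_{|\pp| \leq Y} c_{\pp}$. Since
\[ 2\pi e^{\eta} < 6.29 < 6.31 < 60^{0.45}, \]
the right hand side of (\ref{RHOEQ3}) is bounded. This completes the proof.

\subsection{Atkin--Lehner quotients}
For the curves $X_0^{\DD}(\NN)$ of squarefree level and their Atkin--Lehner quotients, we already get Theorem \ref{MAINTHM} with an explicit exponent.

\begin{cor}
If $F^{\times}\widehat{\OO}^{\times} \subset U \subset W$, then $\dCM(X_U) \ll \gon(X_U)^{49/50}$.
\end{cor}
\begin{proof}
We have $v_0(U) \leq v^1 \ll (d_F|\MM|)^2$, so $\rho(U) \ll v_0(U)^{-1/50}$. Now apply (\ref{GONEQ}).
\end{proof}

\section{Degrees of CM points: varying the level}

\subsection{Statement of the theorem}

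\begin{thm}
\label{RHOTHM}
There is an absolute, effective $c \in (0,1)$ such that $\rho(U) \ll v_0(U)^{-c}$ for every level group $U$.
\end{thm}
\noindent
For the rest of this section we fix $U$, and we fix $\OO$ as in \S 2.3. Put
\[ \Omega \coloneqq \max(2,\rho(U)^{-1}). \]
We write $A \lesssim A'$ if $A \leq \Omega^CA'$ for an absolute, effective $C$. A positive number $A$ is \textbf{small} if $A \lesssim 1$, and an ideal is small if its norm is small. Our goal is to show that $v_0(U)$ is small.

By Theorem \ref{RHOBASETHM}, $d_F$ and $\MM$ are small. By Lemma \ref{ODLYZKOLEMMA}, so is $2^n$. Hence $v^1$ and $v(W)^{-1}$ are small, and Lemma \ref{ORBITLEMMA} shows that for every pair $(K,b)$ we have
\begin{equation}
\label{ALLTORIEQ}
h(R)\,\mu(T\overline{U}) \gtrsim 1.
\end{equation}
Let $T_0 \subset M$ be the torus attached to the order of Theorem \ref{SMALLORDERTHM}, with $b = 1$. For this order $h(R)$ is small by Lemma \ref{CLASSLEMMA}c), so
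\begin{equation}
\label{FIRSTTORUSEQ}
\mu(T_0\overline{U}) \gtrsim 1.
\end{equation}
Let $H$ be the closure of the commutator subgroup of $U$. Since $U$ is closed and $W/\widehat{\OO}^{\times}$ is commutative, we have $H \subset U \cap \widehat{\OO}^1$. We will show that $[\widehat{\OO}^1:H]$ is small.

\subsection{Reducing to a small set of primes}
The group theory in the next proof is of the kind used by Serre and Ribet for open image theorems: cf. \cite{Ribet75}.

\begin{prop}
\label{SUPPORTPROP}
There is a small squarefree ideal $\fs$, divisible by every prime factor of $2\MM$, such that $H \supset \OO_{\pp}^1$ for all $\pp \nmid \fs$.
\end{prop}
\begin{proof}
Let $\fs_0$ be the product of the primes that divide $\MM\dd_F$ or have residue characteristic at most $13$. It is small. For $\pp \nmid \fs_0$ we have $q \geq 17$ and $M_{\pp} \cong \PGL_2(\Z_{F,\pp})$. Let $G_{\pp}$ be the image of $U$ in $\PGL_2(\F_q)$. The image of $T_0$ in this group has order at most $q+1$. Since $U$ is open, each set of primes that we discard below is finite. \\
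Step 1: Let $\fb$ be the product of the primes $\pp \nmid \fs_0$ for which $G_{\pp}$ lies in a Borel subgroup. Then $U$ normalizes the completion of an Eichler order of level $\NN\fb$, so $\fb$ is small by Theorem \ref{RHOBASETHM}.

Suppose next that $G_{\pp}$ lies in no Borel subgroup and does not contain $\PSL_2(\F_q)$. By Dickson's classification \cite{Dickson01}, it is cyclic or dihedral of order at most $2(q+1)$, or has order at most $60$, or embeds in $\PGL_2$ of a proper subfield of $\F_q$. In all cases $\#G_{\pp} \leq q^{3/2}$. So the image of $T_0\overline{U}$ in $\PGL_2(\F_q)$ has density at most
\[ \frac{q^{3/2}(q+1)}{q(q^2-1)} \leq q^{-1/4}. \]
The product of these densities is at least $\mu(T_0\overline{U})$, so by (\ref{FIRSTTORUSEQ}) the product of these primes is small. We discard both kinds of primes. \\
Step 2: For each remaining $\pp \nmid \fs_0$, the image of $H$ is $\PSL_2(\F_q)$. A subdirect product of nonabelian simple groups is a direct product of diagonal subgroups \cite[p. 328]{Scott80}. That is, the remaining primes are partitioned into blocks, the image of $H$ is the product of its projections to the blocks, and its projection to two primes in one block is the graph of an isomorphism.

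Two such primes have the same norm $q$. The graph is its own normalizer in $\PSL_2(\F_q)^2$, and it is normalized by $U$. So the image of $U$ in $\PGL_2(\F_q)^2$ has order at most $4\#\PSL_2(\F_q)$, and the image of $T_0\overline{U}$ has density at most
\[ \frac{2(q+1)^2}{q(q^2-1)} \leq q^{-1/2}. \]
A block of size $r \geq 2$ contains at least $\frac{r}{3}$ disjoint pairs. By (\ref{FIRSTTORUSEQ}), the product of all primes in blocks of size at least $2$ is small. We discard these too. Let $\fs_1$ be the product of $\fs_0$ and all the discarded primes. \\
Step 3: Put
\[ P \coloneqq \prod_{\pp \nmid \fs_1} \PSL_2(\F_q), \qquad P' \coloneqq \prod_{\pp \mid \fs_1, \ \pp \nmid \MM} \PSL_2(\F_q). \]
The reduction map $\widehat{\OO}^1 \ra P \times P'$ has prosolvable kernel. The image $\widetilde{H}$ of $H$ projects onto $P$, so $\widetilde{H} \cap P$ is a closed normal subgroup of $P$ of index at most $\#P' \leq |\fs_1|^3$. It is therefore the product of all the factors of $P$ except those at a set of primes with small product. Let $\fs$ be the product of $\fs_1$ and these primes.

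Let $\pp \nmid \fs$, and let $H_1 \subset H$ be the preimage of the factor of $P$ at $\pp$. Since $\pp$ is unramified and $p \geq 5$, a closed subgroup of $\SL_2(\Z_{F,\pp})$ that maps onto $\PSL_2(\F_q)$ is the whole group \cite[\S 2]{Ribet75}. So $H_1$ projects onto the perfect group $\OO_{\pp}^1$, while its projection away from $\pp$ is prosolvable. The intersection of the closed derived series of $H_1$ is therefore $\OO_{\pp}^1$.
\end{proof}

\subsection{Principal congruence subgroups}
We now work over $\Z_{F,\fs} \coloneqq \prod_{\pp \mid \fs} \Z_{F,\pp}$, and ideals are open ideals of this ring. A subscript $\fs$ denotes the projection to the primes dividing $\fs$; thus $\overline{U}_{\fs} \subset M_{\fs}$. Let $\rr$ be the ideal generated by $2p$ at each $\pp \mid \fs$. It is small, since $|\rr| \leq 2^nd_F|\fs|$. For $\rr \mid \fa$ put
\[ \Gamma(\fa) = \prod_{\pp \mid \fs} \Gamma_{\pp}(\fa) \coloneqq \{ \gamma \in \OO_{\fs}^1 \mid \gamma \equiv 1 \ (\operatorname{mod} \fa\OO_{\fs}) \}, \qquad \Gamma \coloneqq \Gamma(\rr). \]
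Since $-1 \notin \Gamma_{\pp}(\rr)$, we may view $\Gamma$ as a normal subgroup of $M_{\fs}$. Its index is small: the image of $\OO_{\pp}^1$ has index at most $[F_{\pp}^{\times}:F_{\pp}^{\times 2}] = 4q^{\ord_{\pp}(2)}$ in $M_{\pp}$, and $[\OO_{\fs}^1:\Gamma(\fa)] \leq |\fa|^4$.

Let $L$ be the module of elements of $\OO_{\fs}$ of reduced trace $0$, on which $M_{\fs}$ acts by conjugation. Let $L^{\vee}$ be its dual under $\trd(xx')$. We say that $Z \in L$ is \textbf{primitive} if $Z \notin \pp L$ for all $\pp \mid \fs$. We have
\begin{equation}
\label{BRACKETEQ}
\rr L^{\vee} \subset L \subset L^{\vee}, \qquad \rr L \subset [L,L].
\end{equation}
These inclusions may be read off from the following bases, in which $\varpi$ is a uniformizer at $\pp$. If $\pp \nmid \DD$, then $L_{\pp}$ has the basis $e_{11} - e_{22}$, $e_{12}$, $\varpi^{\ord_{\pp}(\NN)}e_{21}$. If $\pp \mid \DD$, it has the basis $u - \overline{u}$, $j$, $uj$, where $u$ generates the ring of integers of the unramified quadratic extension, $j^2 = \varpi$ and $ju = \overline{u}j$.

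\begin{lemma}
\label{LOCALLEMMA}
Let $\rr \mid \fa$ and let $\pp \mid \fs$.
\begin{enumerate}
\item The map $\gamma \mapsto \gamma - 1$ induces a $\Gamma$-equivariant isomorphism $\Gamma(\fa)/\Gamma(\fa^2) \cong \fa L/\fa^2L$.
\item If $J \subset \Gamma_{\pp}(\rr)$ is a closed subgroup and $J\Gamma_{\pp}(p\fa) \supset \Gamma_{\pp}(\fa)$, then $J \supset \Gamma_{\pp}(\fa)$.
\item If $\rr^2 \mid \fa$, then the closed commutator subgroup of $\Gamma_{\pp}(\fa)$ contains $\Gamma_{\pp}(\rr\fa^2)$.
\item If $Z \in L$ is primitive, then its $\Gamma$-orbit in $L/\fa L$ has size $\gtrsim |\fa|^2$.
\item We have $[T_{0,\fs} : T_{0,\fs} \cap \Gamma(\fa)] \lesssim |\fa|$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The map is an injective homomorphism to $\fa\OO_{\fs}/\fa^2\OO_{\fs}$, which contains $\fa L/\fa^2L$. Choose $u \in \OO_{\fs}$ with $\trd(u) = 1$. If $1 + x \in \Gamma(\fa)$, then $\trd(x) = -\nrd(x) \in \fa^2$, so $x$ is congruent to $x - \trd(x)u \in \fa L$. Conversely, for $x \in \fa L$, Hensel's Lemma gives $t \in \fa^2$ with $\nrd(1+x+tu) = 1$. \\
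b) If $\rr \mid \fb$ and $x \in \fb\OO_{\pp}$, then $(1+x)^p \equiv 1 + px \pmod{p^2\fb\OO_{\pp}}$. So by a), the $p$th power map sends $\Gamma_{\pp}(\fb)/\Gamma_{\pp}(p\fb)$ onto $\Gamma_{\pp}(p\fb)/\Gamma_{\pp}(p^2\fb)$. By induction, $J\Gamma_{\pp}(p^i\fa) \supset \Gamma_{\pp}(\fa)$ for all $i$. \\
c) For $x,x' \in \fa\OO_{\pp}$, the commutator of $1+x$ and $1+x'$ is congruent to $1 + [x,x']$ modulo $\fa^3\OO_{\pp}$. By a) and (\ref{BRACKETEQ}), the image of the commutator subgroup in $\Gamma_{\pp}(\fa^2)/\Gamma_{\pp}(\fa^3)$ contains that of $\Gamma_{\pp}(\rr\fa^2)$. Since $p\rr\fa^2$ divides $\fa^3$ at $\pp$, part b) applies. \\
d) The exponential is a bijection $\rr L \ra \Gamma$ that preserves Haar probability measures. For $x \in \rr L$ we have
\[ e^xZe^{-x} - Z = \sum_{i \geq 0} \frac{(\ad x)^i}{(i+1)!}\,[x,Z], \]
and the operator applied to $[x,Z]$ is an automorphism of $L$, being congruent to $1$ modulo each $\pp$. So $e^x$ fixes $Z$ modulo $\fa L$ iff $[x,Z] \in \fa L$. The bracket $\bigwedge^2L \ra L$ is injective with image containing $\rr L$, so this condition implies $x \wedge Z \in \fa\rr^{-1}\bigwedge^2L$. In a basis of $L$ beginning with $Z$, the last two coordinates of $x$ then lie in $\fa\rr^{-1}$. Thus the stabilizer has measure at most $|\rr|^4|\fa|^{-2}$. \\
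e) Let $K_0$ be the CM extension defining $T_0$. The subgroup $T_{0,\fs} \cap \Gamma$ has small index in $T_{0,\fs}$. It lies in $\exp(\rr L \cap K_{0,\fs})$, while $T_{0,\fs} \cap \Gamma(\fa)$ contains $\exp(\fa L \cap K_{0,\fs})$. The module $L \cap K_{0,\fs}$ has rank one, and the result follows.
\end{proof}

\subsection{Preliminary lemmas}
For an open subgroup $J \subset \Gamma$, let $\mm(J)$ be the largest ideal $\mm$ such that $\rr \mid \mm$ and $\Gamma(\mm^2) \subset J$. The next result produces a vector whose $J$-orbit we can bound. Its centralizer will be the second torus that we use.

\begin{lemma}
\label{LEVELLEMMA}
Let $J \subset \Gamma$ be an open subgroup, and put $\mm \coloneqq \mm(J)$.
\begin{enumerate}
\item There is a primitive $Z \in L$ whose $J$-orbit in $L/\mm L$ has size $\lesssim [J\Gamma(\mm):J]$.
\item We have $[\Gamma:J] \gtrsim |\mm|^2$.
\item We have $[\Gamma:J\Gamma(\mm)] \gtrsim |\mm|$.
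\end{enumerate}
\end{lemma}
\begin{proof}
a) By Lemma \ref{LOCALLEMMA}a), the character group of $\Gamma(\mm)/\Gamma(\mm^2)$ is isomorphic to $L^{\vee}/\mm L^{\vee}$, compatibly with the actions of $\Gamma$ and $\Z_{F,\fs}$. Let $A \subset L^{\vee}/\mm L^{\vee}$ be the group of characters that are trivial on $J \cap \Gamma(\mm)$. It is $J$-stable, and $\#A = [J\Gamma(\mm):J]$. For $\psi \in A$, let $t_{\pp}(\psi)$ be the largest $t \leq \ord_{\pp}(\mm)$ such that $\psi$ is divisible by $\pp^t$.

We claim that the mean of $t_{\pp}$ on $A$ is at most $2\ord_{\pp}(\rr)$. This is clear if $\ord_{\pp}(\mm) = \ord_{\pp}(\rr)$. Otherwise $\Gamma_{\pp}(\mm^2\pp^{-2})$ is contained in $\Gamma(\mm)$ but not in $J$, so there is $\psi_1 \in A$ with $t_{\pp}(\psi_1) \leq 1$. Put $e \coloneqq \ord_{\pp}(p)$. If $i \geq 0$ and $2 + ie \leq \ord_{\pp}(\mm)$, then the elements with $t_{\pp} \geq 2 + ie$ form a subgroup of $p$-power index in $A$ that does not contain $p^i\psi_1$. Its index is therefore at least $p^{i+1}$. So the mean of $t_{\pp}$ is at most
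\[ 1 + e\sum_{i \geq 0} p^{-i-1} \leq 1 + e \leq 2\ord_{\pp}(\rr). \]

Averaging $\sum_{\pp} t_{\pp}\log q$, we find $\psi \in A$ such that $\fb \coloneqq \prod_{\pp} \pp^{t_{\pp}(\psi)}$ has norm at most $|\rr|^2$. Lift $\psi$ to an element of $L^{\vee}$ that is divisible by no $\pp^{t_{\pp}(\psi)+1}$. Write this lift as $\lambda Z$, with $Z \in L$ primitive and $\lambda \in F_{\fs}^{\times}$. Since $L \subset L^{\vee}$, we have $\ord_{\pp}(\lambda) \leq t_{\pp}(\psi)$. If $\gamma \in J$ fixes $\psi$, then
\[ \gamma Z\gamma^{-1} - Z \in \lambda^{-1}\mm L^{\vee} \subset \mm(\fb\rr)^{-1}L. \]
So the $J$-orbit of $Z$ in $L/\mm L$ has size at most $|\fb\rr|^3\,\#A \lesssim \#A$. \\
b) The group $\Gamma(\mm)$ acts trivially on $L/\mm L$. So by a), the $\Gamma$-orbit of $Z$ has size
\[ \lesssim [\Gamma:J\Gamma(\mm)]\,[J\Gamma(\mm):J] = [\Gamma:J]. \]
Now apply Lemma \ref{LOCALLEMMA}d). \\
c) Put $\fa \coloneqq \mm(J\Gamma(\mm))^2$. By b) we have $[\Gamma:J\Gamma(\mm)] \gtrsim |\fa|$, so it suffices to show that $\mm \mid \rr\fa$. Suppose instead that $\ord_{\pp}(\mm) > \ord_{\pp}(\rr\fa)$ for some $\pp$.

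Let $J_1$ be the group of elements of $J$ that are congruent to $1$ modulo $\mm$ at all primes other than $\pp$. Since $\Gamma_{\pp}(\fa) \subset J\Gamma(\mm)$, each element of $\Gamma_{\pp}(\fa)$ is congruent modulo $\mm$ to an element of $J_1$. By Lemma \ref{LOCALLEMMA}b), the projection of $J_1$ at $\pp$ contains $\Gamma_{\pp}(\fa)$. A commutator of two elements of $J_1$ is congruent to $1$ modulo $\mm^2$ away from $\pp$. As $J \supset \Gamma(\mm^2)$, the component of this commutator at $\pp$ lies in $J$. So Lemma \ref{LOCALLEMMA}c) gives $J \supset \Gamma_{\pp}(\rr\fa^2) \supset \Gamma_{\pp}((\rr\fa)^2)$, contradicting the maximality of $\mm$.
\end{proof}
\noindent
We also need CM extensions with prescribed completions at the primes dividing $\fs$. At this stage a crude bound is enough.

\begin{lemma}
\label{APPROXLEMMA}
For each $\pp \mid \fs$, let $\delta_{\pp} \in F_{\pp}^{\times}$. There is a totally positive $\delta \in \Z_F$ of small norm such that $\delta \in \delta_{\pp}F_{\pp}^{\times 2}$ for all $\pp \mid \fs$.
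\end{lemma}
\begin{proof}
We may assume that $\ord_{\pp}(\delta_{\pp}) \in \{0,1\}$. Since $-1$ is a sum of four squares in $\Z_p$, the element $4\delta_{\pp} = (\delta_{\pp}+1)^2 - (\delta_{\pp}-1)^2$ is a sum of five squares in $\Z_{F,\pp}$. Choose $x_1,\ldots,x_5 \in \Z_F$ congruent to their square roots modulo $\fa \coloneqq 16\fs^2$, and put $\delta \coloneqq \sum_i x_i^2$. Then $\delta/(4\delta_{\pp})$ lies in $1 + 4\pp\Z_{F,\pp}$, so it is a square. In particular $\delta \neq 0$, so $\delta$ is totally positive.

For a Euclidean lattice of rank $n$, the product of the covering radius and the minimal length of the dual lattice is at most $\frac{n}{2}$ \cite{Banaszczyk93}. Under the trace form, the dual of the ideal $\fa \subset \Z_F$ is $(\fa\dd_F)^{-1}$, whose nonzero elements have length at least $\sqrt{n}(d_F|\fa|)^{-1/n}$. So we may take $\Tr x_i^2 \leq \frac{n}{4}(d_F|\fa|)^{2/n}$ for all $i$. Then $N_{F/\Q}\,\delta \leq (\frac{5}{4})^n(d_F|\fa|)^2$, which is small.
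\end{proof}

\subsection{Proof of Theorem \ref{RHOTHM}}
Put $J \coloneqq \overline{U}_{\fs} \cap \Gamma$ and $\mm \coloneqq \mm(J)$. We first show that $\mm$ is small. \\
Step 1: By (\ref{FIRSTTORUSEQ}) and Lemma \ref{LOCALLEMMA}e), we have
\[ 1 \lesssim \mu(T_0\overline{U}) \leq \frac{[T_{0,\fs} : T_{0,\fs} \cap \Gamma(\mm^2)]}{[M_{\fs}:\overline{U}_{\fs}]} \lesssim \frac{|\mm|^2}{[\Gamma:J]}. \]
Lemma \ref{LEVELLEMMA}c) now gives $[J\Gamma(\mm):J] \lesssim |\mm|$. Since $J$ has small index in $\overline{U}_{\fs}$, Lemma \ref{LEVELLEMMA}a) gives a primitive $Z \in L$ whose $\overline{U}_{\fs}$-orbit in $L/\mm L$ has size $\lesssim |\mm|$. \\
Step 2: We may change $Z$ modulo $\mm L$ so that $\ord_{\pp}Q(Z) \leq \ord_{\pp}(\mm\rr^2)$ for all $\pp \mid \fs$. Indeed, by (\ref{BRACKETEQ}) we have $Z \notin \pp\rr L_{\pp}^{\vee}$, so there is $Z' \in L_{\pp}$ with $\ord_{\pp}\trd(ZZ') \leq \ord_{\pp}(\rr)$. If $\ord_{\pp}(t) = \ord_{\pp}(\mm) + 1$, then
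\[ Q(Z + tZ') - Q(Z) = -t\trd(ZZ') + t^2Q(Z') \]
has valuation $\ord_{\pp}(t\trd(ZZ')) \leq \ord_{\pp}(\mm\rr^2)$. So one of $Z$ and $Z + tZ'$ has the required property at $\pp$. \\
Step 3: Apply Lemma \ref{APPROXLEMMA} with $\delta_{\pp} = Q(Z_{\pp})$, and put $K \coloneqq F(\sqrt{-\delta})$. This is a CM extension with $\Delta_K$ small, and $K_{\pp} \cong F_{\pp}[Z_{\pp}]$ for all $\pp \mid \fs$. Since $\DD \mid \fs$, we may embed $K$ in $B$. By the Skolem--Noether Theorem there is $b \in \widehat{B}^{\times}$ with $b_{\pp}^{-1}K_{\pp}b_{\pp} = F_{\pp}[Z_{\pp}]$ for all $\pp \mid \fs$. For $\pp \nmid \fs$ the order $\OO_{\pp}$ is maximal, so we may choose $b_{\pp}$ such that $R = K \cap b\widehat{\OO}b^{-1}$ is maximal at $\pp$.

For $\pp \mid \fs$ we have $Z_{\pp} \in b_{\pp}^{-1}R_{\pp}b_{\pp}$. So $|\Delta_R| \leq |\Delta_K|\,|4\mm\rr^2| \lesssim |\mm|$, and Lemma \ref{CLASSLEMMA}c) gives
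\[ h(R) \lesssim |\mm|^{1/2}. \]
The torus $T$ attached to $(K,b)$ fixes $Z$. Hence every element of $\overline{U}T$ carries $Z$ into its $\overline{U}_{\fs}$-orbit in $L/\mm L$. This orbit has size $\lesssim |\mm|$, whereas the $M_{\fs}$-orbit has size $\gtrsim |\mm|^2$ by Lemma \ref{LOCALLEMMA}d). So
\[ \mu(T\overline{U}) = \mu(\overline{U}T) \lesssim |\mm|^{-1}. \]
Now (\ref{ALLTORIEQ}) gives $|\mm|^{-1/2} \gtrsim 1$: that is, $\mm$ is small. \\
Step 4: We have $\overline{U}_{\fs} \supset \Gamma(\mm^2)$, and commutators are unaffected by scalars. So by Lemma \ref{LOCALLEMMA}c), the projection $H_{\fs}$ contains $\Gamma(\rr\mm^4)$. By Proposition \ref{SUPPORTPROP},
\[ H \supset \Gamma(\rr\mm^4) \times \prod_{\pp \nmid \fs} \OO_{\pp}^1, \]
and thus $[\widehat{\OO}^1:H]$ is small. Each component of $X_U(\C)$ is uniformized by a group containing $B^1 \cap bHb^{-1}$ for some $b \in \widehat{B}^{\times}$. The latter group has index at most $[\widehat{\OO}^1:H]$ in the norm one group of the Eichler order $B \cap b\widehat{\OO}b^{-1}$. It follows that
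\[ v_0(U) \leq [\widehat{\OO}^1:H]\,v^1 \leq \Omega^C \]
for an absolute, effective $C \geq 2$. Put $c \coloneqq \frac{1}{C}$. If $\Omega = \rho(U)^{-1}$, then $\rho(U) \leq v_0(U)^{-c}$. If $\Omega = 2$, then $v_0(U) \ll 1$, and $\rho(U) \ll 1$ by Theorem \ref{RHOBASETHM}. In either case $\rho(U) \ll v_0(U)^{-c}$.

\section{Sporadic CM points}

\subsection{Proofs of Theorems \ref{MAINTHM} and \ref{SPORADICTHM}}
By Theorem \ref{RHOTHM} and (\ref{GONEQ}) we have
\[ \dCM(X_U) = \rho(U)v_0(U) \ll v_0(U)^{1-c} \ll \gon(X_U)^{1-c} \leq (g(X_U)+1)^{1-c}, \]
which is Theorem \ref{MAINTHM}. If $g(X_U) \geq 2$, the same two results give $\rho(U) \ll (2g(X_U)-2)^{-c}$. So there is an absolute, effective $g_0$ such that $\rho(U) < \frac{3}{128}$ whenever $g(X_U) \geq g_0$. Theorem \ref{SPORADICTHM} now follows from Lemma \ref{COVERLEMMA}b).

\subsection{An example}

\begin{example}
\label{LASTEXAMPLE}
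Let $N$ be a prime. The curve $X_1(N)_{/\Q}$ has genus less than $N^2$. By a theorem of Silverberg \cite{Silverberg88}, each of its CM points has degree at least $\frac{N-1}{6}$. (The least degree for each CM order is determined in \cite{BC20b}.) Thus Theorem \ref{MAINTHM} fails for every $c > \frac{1}{2}$, even when $B = M_2(\Q)$.
\end{example}

\end{document}
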